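\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,esint,enumitem,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\av}[1]{\langle #1\rangle_\tau}

\title[Time-Asymmetry up to the Turnover Time]{Lagrangian Time-Asymmetry of Fluid Particles up to the Eddy Turnover Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Drivas showed that the energy defect of a weak Euler solution is measured by the difference between backward and forward two-particle dispersion. His tracers follow a mollified velocity, and the time lag is sent to zero before the mollification scale. We remove both restrictions. The formula holds for trajectories of the unfiltered velocity, unique or not, with the lag, the viscosity and the filter scale tending to zero in any order. No regularity beyond $L^3$ is needed. We then determine how long the lag $\tau$ may be in terms of the initial separation $R$. Under Kolmogorov scaling of one structure function of order above three, the formula holds throughout the range $\nu^{3/4}\ll R\ll1$, $\tau\ll R^{2/3}$. We give the corresponding ranges for intermittent and for rougher flows. For $C^\sigma$ solutions with $\sigma\le1/3$ the range is $\tau\ll R^{(1-\sigma)^2/(2\sigma)}$. Steady Euler flows built from Gavrilov's vortex rings show that, in dimensions $d\ge3$, these ranges are optimal outside a regime of extreme intermittency.
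\end{abstract}

\maketitle

\section{Introduction}

A turbulent fluid moves kinetic energy through scale at a rate that does not appear to vanish with the viscosity. In three dimensions the transfer is towards small scales and ends in an anomalous dissipation $\varepsilon>0$. In two dimensions it is towards large scales and is fed by an input $I>0$ from small-scale forcing. Following Onsager \cite{O49}, Duchon \& Robert \cite{DR00} described this transfer for any weak Euler solution $u\in L^3$ by the distribution $\Pi[u]$ in the balance
\be\label{balance}
\partial_t\big(\tfrac12|u|^2\big)+\nabla\cdot\big[\big(\tfrac12|u|^2+P\big)u\big]=-\Pi[u]+u\cdot f .
\ee

The direction of the transfer can also be read from the motion of particles. Let $\rho(t)$ be the separation of two tracers released at an inertial-range distance $R$. The Ott--Mann--Gaw\c{e}dzki relation \cite{OM00,FGV01} says that the mean of $|\dot\rho|^2$ initially changes at the rate $-4\varepsilon$. Jucha et al.\ \cite{J14} (see also \cite{FF13}) deduced by Taylor expansion that
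\be\label{jucha}
\big\langle|\rho(\tau)-\rho(0)|^2\big\rangle-\big\langle|\rho(-\tau)-\rho(0)|^2\big\rangle\simeq-4\varepsilon\tau^3 .
\ee
One expects \eqref{jucha} to hold for all lags short compared with Batchelor's time $\tau_R\sim\varepsilon^{-1/3}R^{2/3}$ \cite{B50}, the turnover time of an eddy of size $R$. The Taylor expansion, however, is controlled only up to the Kolmogorov time, which vanishes with the viscosity.

Drivas \cite{D19} obtained a rigorous, space-time local form of \eqref{jucha} by letting the tracers follow a coarse-grained velocity $\ol u_\ell$. He proved that the left side of \eqref{jucha}, averaged over initial separations of size $R$ and divided by $4\tau^3$, tends to $-\Pi[u]$ when first $\tau\to0$, then $\ell\to0$, and then $R\to0$. The result is reviewed in \cite[Theorem 7.2]{D26}, and the Lagrangian and Eulerian quantities have been compared experimentally in \cite{C22}. We know of no stronger rigorous statement. It leaves open what happens for actual fluid particles, and for lags comparable to any physical time scale. On the second point, \cite{D19} proposed a relative error $O(\tau/\tau_\ell)$ as an unproved hypothesis, which would give validity for $\tau\ll\tau_\ell\ll\tau_R$.

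We address both questions. On $(0,T)\times\T^d$, with $\T^d=\R^d/\mathbb Z^d$ and $d\ge2$, we consider distributional solutions $u\in L^3$ of
\be\label{NS}
\partial_tu+\nabla\cdot(u\otimes u)+\nabla P=\nu\Delta u+f,\qquad\nabla\cdot u=0,
\ee
where $\nu\ge0$ and $f\in L^{3/2}$ is divergence-free. We write $\|\cdot\|_q$ for the space-time $L^q$ norm and $\delta_ru=u(\cdot+r)-u$. A mollifier is a smooth, even, non-negative function of unit integral, supported in the unit ball. Fix two of them, $\psi$ and $G$. Put $\psi_R=R^{-d}\psi(\cdot/R)$ and $\ol u_\ell=G_\ell*u$, with the convention $\ol u_0=u$.

A \emph{flow} of a divergence-free field $b\in L^3$ is a probability measure $\eta$ on absolutely continuous paths $X:[0,T]\to\T^d$ such that $\dot X=b(X,t)$ almost everywhere and $X(t)$ is uniformly distributed for every $t$. Flows always exist (see \S\ref{sec:flows}). Let $X,Y$ be independent paths with law $\eta$ and let $\rho=Y-X$. For $\phi\in C_0^\infty((0,T)\times\T^d)$ and small $R,\tau>0$, define
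\be\label{defA}
\langle\A_{R,\tau}[\eta],\phi\rangle:=\E\int\phi(X(t),t)\,\psi_R(\rho(t))\,
\frac{|\rho(t+\tau)-\rho(t)|^2-|\rho(t-\tau)-\rho(t)|^2}{4\tau^3}\,dt,
\ee
where displacements are computed on lifts to $\R^d$. For $b=\ol u_\ell$ with $\ell>0$, this is exactly the quantity studied in \cite{D19}.

\begin{thm}\label{thm1}
Let $u\in L^3$ solve \eqref{NS} with $\nu=0$. Let $b_n\to u$ in $L^3$ be any divergence-free fields, let $\eta_n$ be any flows of $b_n$, and let $\tau_n\to0$ at any rate. Then, in the sense of distributions,
\be\label{law1}
\lim_{R\to0}\lim_{n\to\infty}\A_{R,\tau_n}[\eta_n]=-\Pi[u].
\ee
In particular, let $\ell_n\ge0$ tend to zero at any rate, the choice $\ell_n\equiv0$ being allowed.
\begin{enumerate}[label=(\roman*)]
\item For $b_n=\ol u_{\ell_n}$, the limit is $-\Pi[u]$.
\item Let $u_n\to u$ in $L^3$ be Leray solutions with $\nu_n\to0$ and forces bounded in $L^2$. For $b_n=\ol{(u_n)}_{\ell_n}$, the limit is $-\varepsilon[u]$.
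\item Let $u_n\to u$ in $L^3$ be Euler solutions with $\Pi[u_n]=0$ whose forces tend to zero as distributions. For $b_n=\ol{(u_n)}_{\ell_n}$, the limit is $I[u]$.
\end{enumerate}
\end{thm}

The anomalies $\varepsilon[u]$ and $I[u]$ are recalled in \S\ref{sec:anom}. Theorem \ref{thm1} contains the three parts of the theorem of \cite{D19}, with no added hypothesis. It applies to true particles of a viscous fluid, at lags that may be much longer or much shorter than the Kolmogorov time.

To let $R$ and $\tau$ vanish together we need bounds on structure functions. For $L\in\{1,\frac12,\frac14,\dots\}$, let $g_L$ denote the Littlewood--Paley piece of $g$ at wavenumbers $|k|\sim1/L$. For $3\le p\le\infty$ and $0<\sigma\le1/3$, consider the bound
\[
H(p,\sigma):\qquad\|u\|_p+\sup_{r\ne0}\frac{\|\delta_ru\|_p}{|r|^\sigma}+\sup_LL^{1-2\sigma}\|f_L\|_{p/2}\le M .
\]
The condition on the force holds if $f\in L^{p/2}$, and it also admits small-scale forces of diverging amplitude. For $p>3$ put
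\be\label{betas}
\beta_1=1-\sigma+\frac{1-3\sigma}{p-3},\qquad\beta_2=\frac{(1-\sigma)^2}{2\sigma}.
\ee
We treat two classes of solutions, and attach exponents $s,\beta,\gamma$ to each.
\begin{enumerate}[label=(\alph*)]
\item $H(p,\sigma)$ holds, with $p>3$ and $p-3\ne\frac{2\sigma}{1-\sigma}$. Here $s=\sigma$, $\beta=\max\{\beta_1,\beta_2\}$ and $\gamma=\min\{p-3,\frac{2\sigma}{1-\sigma}\}$.
\item $H(p,\sigma)$ holds with $p>3$, and the Onsager-critical bound $H(3,\frac13)$ holds too. Here $s=\frac13$, $\beta=\beta_1$, and $\gamma=\gamma(p,\sigma)>0$ is specified in the proof.
\end{enumerate}
For sequences, $a_n\ll a_n'$ means $a_n/a_n'\to0$.

\begin{thm}\label{thm2}
Fix one of the classes (a), (b).
\begin{enumerate}[label=(\roman*)]
\item Let $u$ be a solution of \eqref{NS} in this class, let $0\le\ell\le1$, and let $\eta$ be any flow of $\ol u_\ell$. For $R\le R_0(\phi)$ and $\tau\le R^\beta$,
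\be\label{rate}
\big|\langle\A_{R,\tau}[\eta]+D_R[\ol u_\ell],\phi\rangle\big|\le C\Big[\Big(\frac{\tau}{R^\beta}\Big)^\gamma+R^{2\sigma}\Big],
\ee
where $D_R[b]:=\frac14\int\nabla\psi_R(r)\cdot\delta_rb\,|\delta_rb|^2dr$ is the Duchon--Robert flux. The constant depends only on $d,p,\sigma,M,T,\phi,\psi,G$. In particular it is independent of $\nu\ge0$ and of $\ell$.
\item Let $u_n\to u$ in $L^3$ be solutions in this class with a common bound $M$, viscosities $\nu_n$ and forces $f_n$. Assume either that $f_n\rightharpoonup f$ in $L^{3/2}$ (then set $\ell_{f,n}=0$), or that $f_n$ has spectral support in $\{|k|\ge1/\ell_{f,n}\}$ (then set $f=0$). Suppose that
\be\label{range}
R_n\to0,\qquad\tau_n\ll R_n^\beta,\qquad\nu_n\ll R_n^{2(1-s)},\qquad\ell_n+\ell_{f,n}\ll R_n^{(1-s)/(2s)} .
\ee
Then $\A_{R_n,\tau_n}[\eta_n]\to-\Pi[u]$ in the sense of distributions, for any flows $\eta_n$ of $\ol{(u_n)}_{\ell_n}$.
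\end{enumerate}
\end{thm}

Under Kolmogorov scaling $\sigma=1/3$, for any one $p>3$, the conditions \eqref{range} read
\[
\max\{\nu^{3/4},\ell_f,\ell\}\ll R\ll1,\qquad\tau\ll R^{2/3}.
\]
This is the whole inertial range and the whole Batchelor regime. It contains the range proposed in \cite{D19}. If moreover $p>4$, then $\gamma=1$ in class (a). In that case \eqref{rate} gives a linear error of the kind hypothesized there, with the longer time $\tau_R$ in place of $\tau_\ell$.

Class (b) describes intermittent flows. If the structure functions have exponents $\zeta_p=p\sigma$ with $\zeta_3=1$, then $\beta_1=1-(\zeta_p-\zeta_3)/(p-3)$. Thus $R^{\beta_1}$ plays the role of the turnover time of the eddies that carry the flux. The exponent $\beta_2$ in class (a) has a different origin, namely the work done by much smaller eddies against the strain at scale $R$. For $\sigma<1/3$ it restricts the lag to times much shorter than the turnover time $R^{1-\sigma}$.

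Both restrictions are necessary. For a steady solution with a given flow map, write $\ol\A_{R,\tau}[u]$ for the spatial integral of $\A_{R,\tau}$.

\begin{thm}\label{thm3}
Let $d\ge3$ and let $\psi$ be any mollifier. In (i) and (ii), fix one of the classes (a), (b), and if $\beta=\beta_1$ assume that $\beta_1\le5/3$. All solutions below are steady solutions of the unforced Euler equations with $\Pi=0$.
\begin{enumerate}[label=(\roman*)]
\item There are $c,c'>0$ and smooth solutions $u^{(R)}$, bounded in the class and tending to zero in $L^3$ as $R\to0$, such that $\ol\A_{R,\tau}[u^{(R)}]\ge c$ for $\tau=c'R^\beta$.
\item Let $\sigma<1/3$, and let $\omega(R)\to\infty$ arbitrarily slowly as $R\to0$. There is a single solution $u$ in the class, with a flow map, such that $\liminf_j\ol\A_{R_j,\tau_j}[u]>0$ for some $R_j,\tau_j\to0$ with $\tau_j\le\omega(R_j)R_j^\beta$.
\item Let $\tau_*(R)$ be any positive function. There is a continuous solution $u$, with a flow map, such that $\liminf_j\ol\A_{R_j,\tau_j}[u]>0$ for some $R_j,\tau_j\to0$ with $\tau_j\le\tau_*(R_j)$.
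\end{enumerate}
\end{thm}

Part (i) shows that $\tau_n\ll R_n^\beta$ in \eqref{range} cannot be relaxed to $\tau_n=O(R_n^\beta)$. Part (iii) shows that no universal relation between $\tau$ and $R$ can replace the one remaining iterated limit in \eqref{law1}. The condition $\beta_1\le5/3$ is automatic if $p\ge9/2$ or $\sigma=1/3$.

We do not prove optimality when $d=2$ or $\beta=\beta_1>5/3$, nor optimality of the conditions on $\nu$, $\ell$ and $\ell_f$. As in \cite{D19}, strong $L^3$ convergence is a hypothesis. The conjecture of \cite{ED15} on time-asymmetry in the Richardson regime $\tau\gg\tau_R$ is not settled by our results.

The proofs use no expansion in time. They rest on the following exact identity, which moves the time difference onto the test function.

\begin{lemma}[Finite-time Ott--Mann--Gaw\c{e}dzki relation]\label{lemma}
Let $\eta$ be any flow. Put $\Phi(t)=\phi(X(t),t)\psi_R(\rho(t))$ and $V(t)=(\rho(t+\tau)-\rho(t))/\tau$. Then
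\be\label{identity}
\langle\A_{R,\tau}[\eta],\phi\rangle=-\frac14\,\E\int|V(t)|^2\,\frac{\Phi(t+\tau)-\Phi(t)}{\tau}\,dt .
\ee
\end{lemma}

The underlying fact is that the backward displacement of a pair at time $t+\tau$ is minus its forward displacement at time $t$. Using incompressibility in this way to exchange forward and backward statistics is classical; see Lundgren \cite{L81}.

In Section \ref{sec:frame} we recall the facts we need on flows and energy anomalies, and we state the construction behind Theorem \ref{thm3}. All proofs are in Section \ref{sec:proofs}.

\section{Particle Trajectories and Energy Anomalies in Rough Flows}\label{sec:frame}

\subsection{Flows of Rough Velocity Fields}\label{sec:flows}
Our flows are generalized incompressible flows in the sense of Brenier \cite{B89}, carried by integral curves. The superposition principle \cite[Theorem 8.2.1]{AGS} states that a weakly continuous curve of probability measures which solves the continuity equation, with a velocity that is $q$-integrable against it for some $q>1$, is the family of time marginals of a measure on integral curves. Applied to the constant density, it provides a flow for every divergence-free $b\in L^3$.

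If $b\in L^1_tW^{1,1}_x$, the flow is unique and is induced by the measure-preserving DiPerna--Lions flow map \cite{DL89,A04}. This covers Leray solutions and mollified fields. In general we use only the fact that $(X(t),Y(t))$ is uniformly distributed on $\T^d\times\T^d$ for each $t$, together with the independence of $X$ and $Y$.

\subsection{Dissipation and Input Anomalies in the Inertial Range}\label{sec:anom}
Write $g^R=\psi_R*g$. Suppose that $b\in L^3$ is divergence-free and that $\partial_tb+\nabla\cdot(b\otimes b)+\nabla P=F$, with $P\in L^{3/2}$ and $F\in L^{3/2}_tW^{-2,3/2}_x$. Pairing this equation with $b^R$, and its mollification with $b$, gives the identity of Duchon \& Robert \cite{DR00}:
\be\label{DR}
\partial_t\big(\tfrac12b\cdot b^R\big)+\nabla\cdot J_R=-D_R[b]+\tfrac12\big(b\cdot F^R+b^R\cdot F\big),
\ee
where
\[
J_R=\tfrac12\big[(b\cdot b^R)b+P^Rb+Pb^R\big]+\tfrac14\big[(b|b|^2)^R-b(|b|^2)^R\big].
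\]
For an Euler solution $u\in L^3$, comparison with \eqref{balance} shows that $D_R[u]\to\Pi[u]$ in distributions as $R\to0$.

In the setting of Theorem \ref{thm1}(ii), $\varepsilon[u]$ is the distributional limit of the local energy dissipation of $u_n$. This dissipation is $\nu_n|\nabla u_n|^2$ plus the defect due to possible singularities. In the setting of Theorem \ref{thm1}(iii), which for $d=2$ is the inverse cascade model of \cite{D19}, $I[u]$ is the distributional limit of $u_n\cdot f_n$. Passing to the limit in the local energy balance of $u_n$ gives, respectively \cite{DR00,D19},
\be\label{ident}
\Pi[u]=\varepsilon[u],\qquad\Pi[u]=-I[u].
\ee

We also need the flux to converge when $R$ vanishes together with the other scales. The next statement is a variant of known inertial-range versions of the $4/3$--law; see in particular Novack \cite{N23} and Hofmanov\'a et al.\ \cite{HPZZ}.

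\begin{prop}\label{propEuler}
Under the assumptions of Theorem \ref{thm2}(ii), $u$ solves the Euler equations with force $f$, and $D_{R_n}[\ol{(u_n)}_{\ell_n}]\to\Pi[u]$ in distributions.
\end{prop}

\subsection{Time-Asymmetry without Cascade}\label{sec:steady}
Let $u$ be a steady field on $\T^3$ or $\R^3$ with measure-preserving flow map $X_t$, and put $V^\pm(x)=\pm(X_{\pm\tau}(x)-x)/\tau$. Since $V^-\circ X_\tau=V^+$, we have $\|V^+\|_{L^2}=\|V^-\|_{L^2}\le\|u\|_{L^2}$. With $(\cdot,\cdot)$ the spatial $L^2$ product, it follows that
\be\label{quad}
\ol\A_{R,\tau}[u]=\frac1{4\tau}\iint\psi_R(r)\big(|\delta_rV^+|^2-|\delta_rV^-|^2\big)\,dr\,dx
=\frac{(\psi_R*V^-,V^-)-(\psi_R*V^+,V^+)}{2\tau}.
\ee
Steady Euler solutions with disjoint supports can be added. By \eqref{quad}, $\ol\A_{R,\tau}$ is additive when the supports are more than $R$ apart. Our examples consist of eddies of size $R$ and speed $U$, next to eddies of size $\lambda R$ and speed $W$, filling a fraction $\theta$ of the volume.

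\begin{prop}\label{propSteady}
Let $d=3$. There are positive constants $c,C,\lambda_0,\theta_0$, depending only on $\psi$, with the following property. Let $R,U,W,\lambda,\theta>0$ satisfy
\[
\lambda\le\lambda_0,\qquad\lambda U/W\le\lambda_0,\qquad R^3\le\theta\le\theta_0 .
\]
Then there is a smooth steady unforced Euler solution $u$ on $\T^3$, supported in a cube of volume $C\theta$, such that
\be\label{lower}
\ol\A_{R,\tau}[u]\ge c\,\theta\,UW^2/R\qquad\text{for }\tau=\lambda R/W .
\ee
For $1\le q\le\infty$ it satisfies $\|u\|_{L^q}\le C\theta^{1/q}(U+W)$ and
\be\label{incr}
\|\delta_ru\|_{L^q}\le C\theta^{1/q}\Big[U\min\Big\{1,\frac{|r|}R\Big\}+W\min\Big\{1,\frac{|r|}{\lambda R}\Big\}\Big].
\ee
\end{prop}

\section{Proofs}\label{sec:proofs}

Throughout we write $\Phi=\varphi\Psi$, with $\varphi(t)=\phi(X(t),t)$ and $\Psi(t)=\psi_R(\rho(t))$. We fix a compact interval $J\subset(0,T)$ whose interior contains the time support of $\phi$. We take $R<1/4$, and $\tau$ so small that every interval of length $\tau$ which meets that support lies in $J$.

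\begin{proof}[Proof of Theorem \ref{thm1}]
Fix $R$. Norms of functions of $(t,X,Y)$ are taken in $L^3(dt\,d\eta_n\,d\eta_n)$, with $t$ in the time support of $\phi$.

Let $g$ be a smooth vector field on $[0,T]\times\T^d$, and write $\dot X=(b_n-g)(X,t)+g(X,t)$. Since $X(t)$ is uniformly distributed, the chain rule gives
\[
\sup_{|a|\le\tau_n}\|\dot X(\cdot+a)-\dot X\|\le2\|b_n-g\|_3+\tau_n\|\partial_tg+b_n\cdot\nabla g\|_3 .
\]
Letting $n\to\infty$ and then $g\to u$ in $L^3$, we see that the left side tends to zero. The same holds for $Y$. For $0\le a\le\tau_n$, the vector $V(t-a)$ is an average of values $\dot\rho(t+a')$ with $|a'|\le\tau_n$. Therefore
\be\label{Vconv}
\sup_{0\le a\le\tau_n}\|V(\cdot-a)-\dot\rho\|\to0 .
\ee
By Lemma \ref{lemma},
\[
-4\langle\A_{R,\tau_n}[\eta_n],\phi\rangle=\frac1{\tau_n}\int_0^{\tau_n}\E\int\dot\Phi(t)\,|V(t-a)|^2\,dt\,da .
\]
Both $|\dot\Phi|\le C_R(1+|\dot X|+|\dot Y|)$ and $\dot\rho$ are bounded in $L^3$. By \eqref{Vconv} and H\"older's inequality, the right side therefore differs by $o(1)$ from
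\[
\E\int\dot\Phi\,|\dot\rho|^2dt=4\langle D_R[b_n],\phi\rangle+\iiint\psi_R(r)\,(\partial_t\phi+b_n\cdot\nabla\phi)\,|\delta_rb_n|^2\,dr\,dx\,dt .
\]
This expression is continuous in $b_n\in L^3$. Hence the limit in $n$ exists, and
\[
\Big|\lim_{n\to\infty}\langle\A_{R,\tau_n}[\eta_n],\phi\rangle+\langle D_R[u],\phi\rangle\Big|\le C_\phi(1+\|u\|_3)\sup_{|r|\le R}\|\delta_ru\|_3^2 .
\]
As $R\to0$, the right side vanishes and $D_R[u]\to\Pi[u]$. This proves \eqref{law1}. In each of (i)--(iii) we have $b_n\to u$ in $L^3$, and the stated limits follow from \eqref{ident}.
\end{proof}

For Theorem \ref{thm2} we need a quantitative substitute for \eqref{Vconv}, and this comes from the equations of motion. Estimates of the following type are due to Isett \cite{I13} for H\"older solutions of Euler. Chang \cite{Ch26} made them uniform in the viscosity, in the H\"older class, by using the damping of each frequency shell. We adapt these ideas to space-time Lebesgue norms.

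\begin{prop}\label{propTime}
Let $u$ solve \eqref{NS} and satisfy $H(p,\sigma)$ with $3<p<\infty$. Let $b=\ol u_\ell$ with $0\le\ell\le1$. Then, with $C$ independent of $\nu$, $\ell$ and $L$,
\[
\|(\partial_t+b\cdot\nabla)b_L\|_{L^{p/2}(J\times\T^d)}\le CL^{2\sigma-1}.
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{propTime}]
Put $m=p/2$. We have $u_L=K_L*u$, where $K_L=L^{-d}K(\cdot/L)$ and $K$ is a real Schwartz function with Fourier support in an annulus. For any Schwartz kernel $\mathcal K$, incompressibility gives the commutator formula (compare \cite{CET94})
\be\label{comm}
u\cdot\nabla(\mathcal K*u)-\mathcal K*\nabla\cdot(u\otimes u)=-\int\big(\nabla\mathcal K(r)\cdot\delta_{-r}u\big)\,\delta_{-r}u\,dr .
\ee
In the same way, $-\Delta P=\partial_i\partial_j(u^iu^j)$ gives
\[
\nabla P_L=\int\big[\partial_i\partial_j\nabla(-\Delta)^{-1}K_L\big](r)\,\delta_{-r}u^i\,\delta_{-r}u^j\,dr .
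\]
Hence $\|\nabla P_L\|_m\le CL^{2\sigma-1}$. By \eqref{comm} and the bound on $f_L$, we also have $\|(\partial_t+u\cdot\nabla-\nu\Delta)u_L\|_m\le CL^{2\sigma-1}$.

Next we bound the viscous term on its own. Let $\zeta\in C_0^\infty(0,T)$ equal one on $J$, and let $z$ be a component of $\zeta u_L$. Since $\|u_L\|_m\le C\le CL^{2\sigma-1}$,
\be\label{zeq}
(\partial_t+u\cdot\nabla-\nu\Delta)z=F,\qquad\|F\|_m\le CL^{2\sigma-1}.
\ee
At each time, the following nonlinear Bernstein inequality holds (see \cite{Da01}):
\be\label{bern}
\|z\|_{L^m}^m\le CL^2E,\qquad E:=\int_{\{z\ne0\}}|z|^{m-2}|\nabla z|^2dx\le\frac1{m-1}\int(-\Delta z)|z|^{m-2}z\,dx .
\ee
We include its proof. The second inequality follows by integrating by parts against $(z^2+\epsilon)^{(m-2)/2}z$ and using Fatou's lemma. For the first, suppose that $m\le2$. Then the Bernstein and H\"older inequalities give
\[
\|z\|_{L^m}\le CL\|\nabla z\|_{L^m}\le CLE^{1/2}\|z\|_{L^m}^{1-m/2}.
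\]
If $m>2$, write $z=\nabla\cdot Z$ with $\|Z\|_{L^m}\le CL\|z\|_{L^m}$. Then
\[
\|z\|_{L^m}^m=-(m-1)\int|z|^{m-2}Z\cdot\nabla z\,dx\le CLE^{1/2}\|z\|_{L^m}^{m/2}.
\]
This proves \eqref{bern}.

The function $z$ is a trigonometric polynomial whose coefficients are absolutely continuous in time. We may therefore multiply \eqref{zeq} by $|z|^{m-2}z$ and integrate over space and time. The time derivative and the transport term drop out, and \eqref{bern} yields $\nu L^{-2}\|z\|_m\le C\|F\|_m$. Thus $\|\nu\Delta u_L\|_{L^m(J\times\T^d)}\le CL^{2\sigma-1}$, which proves the proposition for $\ell=0$.

For $\ell>0$, take $\mathcal K=G_\ell*K_L$. Then $(\partial_t+b\cdot\nabla)b_L$ is the sum of the commutator \eqref{comm} and
\[
(b-u)\cdot\nabla b_L+G_\ell*(\nu\Delta u_L-\nabla P_L+f_L).
\]
The last term has already been estimated. Let $L'=\max\{L,\ell\}$. Placing the derivative on the wider of the two kernels gives $\int|\nabla\mathcal K(r)||r|^adr\le C(L')^{a-1}$ for $0\le a\le1$. So the commutator is $O((L')^{2\sigma-1})$ in $L^m$. Also $\|\nabla b_L\|_p\le C(L')^{\sigma-1}$ and $\|b-u\|_p\le C\ell^\sigma$. Since $2\sigma<1$, all terms are $O(L^{2\sigma-1})$.
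\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Part (ii) follows from part (i) and Proposition \ref{propEuler}, so we prove (i).

\smallskip\noindent\emph{Step 1: reductions and notation.}
We may assume that $p\le5$. Indeed, suppose $p>5$. In class (a), H\"older's inequality gives $H(5,\sigma)$, and this changes neither $\gamma$ nor
\be\label{betagamma}
\beta=1-\sigma+(1-3\sigma)/\gamma .
\ee
In class (b), interpolation gives $H(5,\sigma')$ with $\sigma'\ge\sigma$, where $(\frac15,\sigma')$ lies on the segment from $(\frac13,\frac13)$ to $(\frac1p,\sigma)$. The exponent $\beta_1$ is constant along this segment.

Let $b=\ol u_\ell$, which inherits the increment bounds of $u$. Put $\kappa=\tau R^{\sigma-1}$. Since $\beta\ge1-\sigma$, we have $\kappa\le1$. Note that for every $L>0$,
\be\label{algebra}
L^{3\sigma-1}(\tau L^{\sigma-1})^{p-3}=(\tau/L^{\beta_1})^{p-3}.
\ee

Let $\av{\cdot}$ denote the time average over the window $[t,t+\tau]$, so that $V=\av{\dot\rho}$. From now on $t$ ranges over the times whose window lies in $J$. Since $4\langle D_R[b],\phi\rangle=\E\int\varphi\dot\Psi|\dot\rho|^2dt$, Lemma \ref{lemma} gives
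\be\label{error}
4\langle\A_{R,\tau}[\eta]+D_R[b],\phi\rangle=\E\int\mathcal E\,dt,\qquad
\mathcal E:=\av{\varphi\dot\Psi|\dot\rho|^2}-|V|^2\av{\dot\Phi}.
\ee

For $0\le a\le\tau$, define a measure on triples $(t,X,Y)$ by
\[
d\mu_a=R^{-d}\,\mathbf 1\{|\rho(t+a)|\le2R\}\,dt\,d\eta\,d\eta ,
\]
where $|\rho|$ is the distance on the torus. Its total mass is bounded. For a field $g$, write $\delta g(t)=g(Y(t),t)-g(X(t),t)$. Uniform distribution and independence give two rules. First,
\be\label{rule1}
\|\delta g(t+a)\|_{L^q(\mu_a)}\le C\sup_{|r|\le2R}\|\delta_rg\|_q .
\ee
Second, if $F\ge0$ depends only on $(t,X)$ or only on $(t,Y)$, then
\be\label{rule2}
\int F\,d\mu_a=C_d\,\E\int F\,dt .
\ee

Let $N$ be the diameter of the lifted curve $\rho([t,t+\tau])$. Call a triple \emph{fast} if $N>R$. Call it \emph{slow} if $N\le R$ and $|\rho|\le R$ somewhere in the window. For all other triples $\mathcal E=0$.

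\smallskip\noindent\emph{Step 2: fast pairs.}
We claim that
\be\label{exit}
\mu_a(N>L)\le C(\tau L^{\sigma-1})^p\qquad\text{for all }L\ge R .
\ee
As in Crippa \& De Lellis \cite{CDL08}, we dominate a two-point increment by one-point functions. Let $\mathcal M(x,t)=\fint_{|r|\le6L}|\delta_rb(x,t)|\,dr$, so that $\|\mathcal M\|_p\le CL^\sigma$. Averaging the triangle inequality over the ball $B_{3L}(x)$ gives
\[
|b(y)-b(x)|\le2^d\big(\mathcal M(x)+\mathcal M(y)\big)\qquad\text{if }|y-x|\le3L .
\]
Suppose that $|\rho(t+a)|\le2R$ and $N>L$. Starting at time $t+a$ and going forward or backward within the window, $\rho$ moves a distance $L/2$. Until it first does so, $|\rho|\le3L$. Consequently
\[
L\le C\tau\av{\mathcal M(X,\cdot)+\mathcal M(Y,\cdot)} .
\]
Now \eqref{exit} follows from Chebyshev's inequality, \eqref{rule2} and Jensen's inequality.

By H\"older's inequality, \eqref{rule1} and \eqref{exit}, the first term of $\mathcal E$ contributes at most
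\[
\frac CR\sup_a\int_{\{N>R\}}|\dot\rho(t+a)|^3d\mu_a\le CR^{3\sigma-1}\kappa^{p-3}
\]
on fast triples. In the second term we use $|V|\le N/\tau$ and $|\av{\dot\Phi}|\le(|\Phi(t)|+|\Phi(t+\tau)|)/\tau$. Its contribution is at most
\[
\frac C{\tau^3}\int_{\{N>R\}}N^2\,d(\mu_0+\mu_\tau)\le\frac C{\tau^3}\sum_{j\ge0}(2^jR)^2\big(\tau(2^jR)^{\sigma-1}\big)^p\le CR^{3\sigma-1}\kappa^{p-3}.
\]
The series converges because $p(1-\sigma)>2$.

\smallskip\noindent\emph{Step 3: slow pairs.}
Let $\mu$ be the restriction of $R^{-d}dt\,d\eta\,d\eta$ to slow triples. For these, $|\rho|\le2R$ throughout the window, so $\mu\le\mu_a$ for every $a$. By \eqref{rule1},
\be\label{Vbound}
\|V\|_{L^p(\mu)}+\sup_a\|\dot\rho(t+a)\|_{L^p(\mu)}\le CR^\sigma .
\ee
Set $\Lambda=\varphi\,(\nabla\psi)(\rho/R)$, which is bounded. Then
\[
\mathcal E=R^{-d-1}\av{(|\dot\rho|^2-|V|^2)\,\Lambda\cdot\dot\rho}-|V|^2\av{\dot\varphi\Psi}.
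\]
Since $|\dot\varphi|\le C(1+|\dot X|)$, the last term contributes $O(R^{2\sigma})$, by \eqref{rule2} and \eqref{Vbound}.

On the window write $\dot\rho=V+w$, so that $\av w=0$. Then
\[
(|\dot\rho|^2-|V|^2)\,\Lambda\cdot\dot\rho=2(V\cdot w)(\Lambda\cdot V)+2(V\cdot w)(\Lambda\cdot w)+|w|^2\Lambda\cdot\dot\rho .
\]
In the average of the first term we may subtract the constant $\Lambda(t)$ from $\Lambda$. Let $\Omega$ be the oscillation of $\Lambda$ over the window. Since $2|V|^2|w|\Omega\le|V||w|^2+|V|^3\Omega^2$, we obtain
\[
\big|\av{(|\dot\rho|^2-|V|^2)\,\Lambda\cdot\dot\rho}\big|\le C|V|^3\Omega^2+C\av{(|V|+|\dot\rho|)|w|^2}.
\]
We have $\Omega\le C$ and $\Omega\le C\tau\av{1+|\dot X|+|\dot\rho|/R}$. The second bound gives $\|\Omega\|_{L^p(\mu)}\le C\kappa$. The first gives $\Omega^2\le C\Omega^{p-3}$, because $p\le5$. Hence $R^{-1}\int|V|^3\Omega^2d\mu\le CR^{3\sigma-1}\kappa^{p-3}$. Together with Step 2, this shows that
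\be\label{reduced}
\Big|\E\int\mathcal E\,dt\Big|\le CR^{2\sigma}+CR^{3\sigma-1}\kappa^{p-3}+\frac CR\sup_a\int\big(|V|+|\dot\rho(t+a)|\big)|w(t+a)|^2d\mu .
\ee

\smallskip\noindent\emph{Step 4: fluctuations of the relative velocity.}
The vector $w(t+a)$ is the average over $a'\in[0,\tau]$ of
\[
\dot\rho(t+a)-\dot\rho(t+a')=\sum_LZ_L,\qquad Z_L:=\delta b_L(t+a)-\delta b_L(t+a').
\]
The spatial mean of $b$ does not contribute. We have two bounds, uniform in $a$ and $a'$:
\be\label{ZL}
\|Z_L\|_{L^p(\mu)}\le CL^\sigma\min\{1,R/L\},\qquad\|Z_L\|_{L^{p/2}(\mu)}\le C\tau L^{2\sigma-1}.
\ee
The first follows from \eqref{rule1}. For the second, apply the chain rule to $b_L$ along $X$ and along $Y$, and use \eqref{rule2} and Proposition \ref{propTime}. The sum of all terms with $L>R$ obeys \eqref{ZL} with $L=R$. Below we count it as one term with $L=R$.

In class (a), let $q=2p/(p-1)$. Then $1/p+2/q=1$ and $p/2\le q<p$. Interpolating in \eqref{ZL} gives
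\be\label{sumA}
\|w(t+a)\|_{L^q(\mu)}\le C\sum_{L\le R}L^\sigma\min\{1,\tau L^{\sigma-1}\}^{(p-3)/2}.
\ee
Split the sum at $L_\tau=\tau^{1/(1-\sigma)}\le R$. Each part is a geometric series with ratio different from one, because $p-3\ne2\sigma/(1-\sigma)$. So the sum is at most
\[
C\big(L_\tau^\sigma+R^\sigma\kappa^{(p-3)/2}\big)=CR^\sigma\big(\kappa^{\sigma/(1-\sigma)}+\kappa^{(p-3)/2}\big)\le CR^\sigma\kappa^{\gamma/2}.
\]
By \eqref{Vbound}, the last two terms of \eqref{reduced} are then at most $CR^{3\sigma-1}\kappa^\gamma$. This equals $C(\tau/R^\beta)^\gamma$ by \eqref{betagamma}.

In class (b), choose $0<\gamma\le2(p-3)/3$ with $\gamma\beta_1<2/3$. By $H(3,\frac13)$ and \eqref{rule1}, both $V$ and $\dot\rho(t+a)$ are $O(R^{1/3})$ in $L^3(\mu)$, and $\|Z_L\|_{L^3(\mu)}\le CL^{1/3}$ for $L\le R$. Combining this with interpolation in \eqref{ZL} and with \eqref{algebra}, we get
\[
\|Z_L\|_{L^3(\mu)}\le CL^{1/3}\min\{1,\tau/L^{\beta_1}\}^{(p-3)/3}\le CL^{1/3}(\tau/L^{\beta_1})^{\gamma/2}.
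\]
The power of $L$ on the right is positive. Summing over $L\le R$ gives $\|w(t+a)\|_{L^3(\mu)}\le CR^{1/3}(\tau/R^{\beta_1})^{\gamma/2}$. By H\"older's inequality and \eqref{algebra}, the last two terms of \eqref{reduced} are at most $C(\tau/R^{\beta_1})^\gamma$.

In both classes, \eqref{rate} now follows from \eqref{error}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
It suffices to treat $d=3$. For $d>3$ we extend the fields trivially in the other variables, which replaces $\psi$ by its three-dimensional marginal. We may assume $\lambda_0\le1$ in Proposition \ref{propSteady}, and we use three choices of parameters there.

\smallskip\noindent\emph{Two-scale flows.} Given $\tau\le\lambda_0R^{1-\sigma}$, take $\lambda R=\tau^{1/(1-\sigma)}$, $U=R^\sigma$ and $W=(\lambda R)^\sigma$. Then $\lambda R/W=\tau$ and $\lambda\le\lambda U/W=\tau R^{\sigma-1}\le\lambda_0$. By \eqref{incr} these solutions are bounded in $C^\sigma$, and \eqref{lower} reads
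\be\label{twoscale}
\ol\A_{R,\tau}\ge c\,\theta\,(\tau/R^{\beta_2})^{2\sigma/(1-\sigma)}.
\ee

\smallskip\noindent\emph{Intermittent flows.} Take $\lambda=\lambda_0$, $U=W=R^{1-\beta_1}$ and $\theta=\max\{R^3,\theta_0R^{3\beta_1-2}\}$. Since $2/3\le\beta_1\le5/3$, the fraction $\theta$ is comparable to $R^{3\beta_1-2}$. Therefore $\theta^{1/3}U\sim R^{1/3}$ and $\theta^{1/p}U\sim R^\sigma$. These solutions satisfy $H(3,\frac13)$ and $H(p,\sigma)$ uniformly, and $\ol\A_{R,\tau}\ge c$ at $\tau=\lambda_0R^{\beta_1}$.

\smallskip\noindent\emph{Continuous flows.} Given $\theta$, take $U=W=(R/\theta)^{1/3}$. Take $\lambda\le\lambda_0$ so small that $\tau=\lambda R/W\le\min\{R,\tau_*(R)\}$. Then $\ol\A_{R,\tau}\ge c$, and the solutions tend uniformly to zero with $R$.

\smallskip
In all three families the $L^3$ norm tends to zero with $R$. Part (i) follows from the second family when $\beta=\beta_1$. Otherwise it follows from the first, with $\theta=\theta_0$ and $\tau=\lambda_0R^{\beta_2}$.

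For (ii) and (iii), fix disjoint closed cubes $Q_j\subset\T^3$ and numbers $\theta_j\le\theta_0$ with $C\theta_j\le|Q_j|$. In $Q_j$ we place a solution $u_j$ with parameters $R_j,\tau_j,\lambda_j$, of the following kind.
\begin{itemize}
\item For (ii) with $\beta=\beta_1$, take an intermittent flow. It fits in $Q_j$ for small $R_j$, because $\sigma<1/3$ implies $\beta_1>2/3$.
\item For (ii) with $\beta\ne\beta_1$, take a two-scale flow with $\theta=\theta_j$ and $\tau_j=\theta_j^{-(1-\sigma)/(2\sigma)}R_j^{\beta_2}$. This is admissible for small $R_j$, because $\beta_2>1-\sigma$.
\item For (iii), take a continuous flow with $\theta=\theta_j$.
\end{itemize}
In each case $\ol\A_{R_j,\tau_j}[u_j]\ge c$, with $c>0$ independent of $j$. For $R_j$ small we also have $\tau_j\le\omega(R_j)R_j^\beta$ in (ii), and $\|u_j\|_{L^\infty}\le2^{-j}$ in (iii).

Choose the $R_j$ inductively, so small that in addition $\tau_j\le1/j$ and
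\begin{gather*}
R_j<\operatorname{dist}\Big(Q_j,\bigcup_{i<j}Q_i\Big),\qquad R_j\le\tfrac12\lambda_{j-1}R_{j-1},\\
\|u_j\|_{L^3}\le2^{-j}\min_{i<j}\tau_i,\qquad\big|\ol\A_{R_j,\tau_j}[u_1+\dots+u_{j-1}]\big|\le1/j .
\end{gather*}
The last condition can be met because a fixed smooth field $v$ has $V^\pm=v+O(\tau)$ in $C^1$, so that $\ol\A_{R,\tau}[v]=O(R^2)$.

Let $u=\sum_ju_j$. Its flow map moves each $Q_j$ by the flow of $u_j$ and fixes all other points. The partial sums are smooth steady solutions. They converge in $L^3$, so their pressures converge in $L^{3/2}$. Hence $u$ is a steady solution with $\Pi[u]=0$. In case (iii) it is continuous.

In case (ii), $u$ belongs to the required class. This follows from \eqref{incr}, since $\sum_jL_j^\alpha\min\{1,|r|/L_j\}\le C_\alpha|r|^\alpha$ whenever $0<\alpha<1$ and $L_{j+1}\le L_j/2$.

Finally, by \eqref{quad}, the tail $\sum_{i>j}u_i$ changes $\ol\A_{R_j,\tau_j}$ by at most $C\tau_j^{-1}\sum_{i>j}\|u_i\|_{L^2}\le C2^{-j}$. Thus $\ol\A_{R_j,\tau_j}[u]\ge c-1/j-C2^{-j}$.
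\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma}]
The integrand in \eqref{defA} is $\Phi(t)\big(|V(t)|^2-|V(t-\tau)|^2\big)/(4\tau)$. Each of its two terms is integrable, since $b\in L^2$. Replacing $t$ by $t+\tau$ in the second term gives \eqref{identity}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propEuler}]
We drop the index $n$ from the parameters. The field $b=\ol{(u_n)}_\ell$ satisfies \eqref{DR}, with pressure $\ol{(P_n)}_\ell$ and
\[
F=\nu\Delta b+\ol{(f_n)}_\ell-\nabla\cdot\big[\ol{(u_n\otimes u_n)}_\ell-b\otimes b\big].
\]
In both classes $\|\delta_ru_n\|_3\le C|r|^s$. The commutator estimate of \cite{CET94} therefore bounds the bracket by $C\ell^{2s}$ in $L^{3/2}$. If $f_n$ has spectral support in $\{|k|\ge1/\ell_f\}$, it is the divergence of $\nabla\Delta^{-1}f_n$, whose $L^{3/2}$ norm is at most $C\sum_{L\le C\ell_f}L\cdot L^{2s-1}\le C\ell_f^{2s}$. Under either assumption on the force we thus have
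\[
F=\nu\Delta b+g+\nabla\cdot\Xi,\qquad g\rightharpoonup f\ \text{ in }L^{3/2},\qquad\|\Xi\|_{3/2}\le C(\ell+\ell_f)^{2s}.
\]
Moreover $b\to u$ in $L^3$, and the pressures converge in $L^{3/2}$ by the Calder\'on--Zygmund theorem. So $u$ solves the Euler equations with force $f$, and the left side of \eqref{DR} converges to the left side of \eqref{balance}.

Tested against $\phi$, the last term of \eqref{DR} is $\frac12\langle F,\Theta\rangle$, where $\Theta=(\phi b)^R+\phi b^R$. We have $\Theta\to2\phi u$ in $L^3$ and $\|\nabla\Theta\|_3\le CR^{s-1}$. Therefore $\frac12\langle g,\Theta\rangle\to\langle u\cdot f,\phi\rangle$, while by \eqref{range}
\[
|\langle\nabla\cdot\Xi,\Theta\rangle|\le C(\ell+\ell_f)^{2s}R^{s-1}\to0 .
\]
For the viscous term, $\langle\Delta b,\Theta\rangle=2\iint\phi\,b\cdot\Delta b^R\,dx\,dt+O(R^{s-1})$, and
\[
2b\cdot\Delta b^R=\Delta(|b|^2)^R-\int\Delta\psi_R(r)|\delta_rb|^2dr .
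\]
Moving the first Laplacian onto $\phi$, we obtain $\nu|\langle\Delta b,\Theta\rangle|\le C\nu R^{2s-2}\to0$. Comparison of \eqref{DR} with \eqref{balance} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propSteady}]
We work first on $\R^3$ with $R=1$. In the notation of \S\ref{sec:steady}, put $\mathsf m=(V^++V^-)/2$ and $\mathsf a=(V^+-V^-)/\tau$. Since $\psi$ is even, \eqref{quad} becomes
\be\label{ma}
\ol\A_{1,\tau}[u]=-(\psi*\mathsf m,\mathsf a).
\ee
The fields $\mathsf m$ and $\mathsf a$ are additive over solutions with disjoint supports. Under $u\mapsto-u$, the field $\mathsf m$ changes sign and $\mathsf a$ does not. For smooth $g$, the relation $V^-\circ X_\tau=V^+$ gives
\be\label{stress}
-(g,\mathsf a)=\int V^+\cdot\frac{g(x+\tau V^+)-g(x)}\tau\,dx=\int V^+\otimes V^+:\nabla g\,dx+O\big(\tau\|\nabla^2g\|_{L^\infty}\|V^+\|_{L^3}^3\big).
\ee

\smallskip\noindent\emph{Step 1: an anisotropic eddy.}
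Gavrilov \cite{G19} constructed nonzero smooth axisymmetric steady Euler solutions on $\R^3$, supported in an arbitrarily small neighborhood of the unit circle. In cylindrical coordinates $(\varrho,\vartheta,z)$, his explicit formula \cite[\S3]{G19}, taken with a non-negative cutoff, has positive swirl wherever the velocity is nonzero. Let $v$ be such a solution, supported within distance $1/10$ of the circle.

The angular momentum $\varrho^2\dot\vartheta$ is conserved along trajectories. Along a trajectory in $\{v\ne0\}$, the rate $\dot\vartheta$ is therefore positive and varies by a factor less than two. So the lags for which $\cos(\vartheta(\tau)-\vartheta(0))\le0$ have lower density at least $1/3$. At those lags the squared horizontal displacement is at least $1$. The squared vertical displacement never exceeds $1/25$.

Average over $\tau$ and apply Fatou's lemma. We find a lag at which the mean over $\{v\ne0\}$ of the squared horizontal displacement is at least $1/4$. After multiplying $v$ by a constant, we may take this lag to be $1$. Since $1/8>1/25$, axisymmetry gives
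\be\label{Sigma}
\Sigma:=\int V^+\otimes V^+dx=\alpha\,\mathrm{Id}-\alpha'\,n\otimes n,\qquad\alpha'>0,
\ee
where $n$ is the axis of $v$.

\smallskip\noindent\emph{Step 2: a large eddy and a cloud of small ones.}
Let $u_1$ be a copy of $v$, shrunk into a closed ball $B$ whose diameter is less than that of $\operatorname{supp}\psi$. Put $g=\psi*u_1$. By the Titchmarsh--Lions theorem \cite[Theorem 4.3.3]{H}, the convex hull of the support of a convolution of compactly supported functions is the sum of the convex hulls of their supports. Applied to a nonzero component of $u_1$, it shows that $g$ does not vanish identically outside $B$.

Let $S$ be the symmetric part of $\nabla g$. If $S$ vanished on the connected set $\R^3\setminus B$, then $g$ would be a rigid motion there, and hence zero there by compact support. So $S(x_0)\ne0$ at some $x_0\notin B$. As $S$ is trace-free, there is a unit vector $n$ with $n\cdot S(x_0)n<0$. Keeping $u_1$ fixed, rotate $v$ so that its axis is $n$. By \eqref{Sigma}, we have $\Sigma:\nabla g\ge c>0$ on a closed cube $Q$ about $x_0$ that is disjoint from $B$.

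For small $\lambda$, let $u_2(x)=\sum_iv((x-x_i)/\lambda)$ be a sum of $\sim\lambda^{-3}$ copies with disjoint supports in $Q$. Let $V_2$ be its forward mean velocity $V^+$ at lag $\lambda$. It is bounded uniformly in $\lambda$, and for $\lambda$ small
\be\label{work}
\int V_2\otimes V_2:\nabla g\,dx=\lambda^3\sum_i\big(\Sigma:\nabla g(x_i)+O(\lambda)\big)\ge c .
\ee

\smallskip\noindent\emph{Step 3: isolating the interaction.}
Let $\tau=\lambda/W$. Denote by $\mathsf m_1,\mathsf a_1$ and $\mathsf m_2,\mathsf a_2$ the fields belonging to $Uu_1$ and $Wu_2$. The forward mean velocity of $Wu_2$ is $WV_2$. Form a \emph{cell} from translates of the four solutions
\[
Uu_1+Wu_2,\qquad Uu_1-Wu_2,\qquad-Uu_1,\qquad-Uu_1,
\]
placed at mutual distances greater than one. By \eqref{ma}, its asymmetry is
\begin{multline*}
-(\psi*(\mathsf m_1+\mathsf m_2),\mathsf a_1+\mathsf a_2)-(\psi*(\mathsf m_1-\mathsf m_2),\mathsf a_1+\mathsf a_2)+2(\psi*\mathsf m_1,\mathsf a_1)\\
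=-2(\psi*\mathsf m_1,\mathsf a_2).
\end{multline*}
The field $\mathsf m_1$ is supported in $B$ and equals $U(u_1+O(\tau U))$ uniformly. Hence $\psi*\mathsf m_1=U(g+O(\tau U))$ in $C^2$. By \eqref{stress} and \eqref{work}, the asymmetry of the cell is
\[
2UW^2\Big(\int V_2\otimes V_2:\nabla g\,dx+O(\lambda)+O(\lambda U/W)\Big)\ge c\,UW^2,
\]
provided that $\lambda_0$ is small enough.

\smallskip\noindent\emph{Step 4: rescaling.}
Shrink the cell by the factor $R$, keeping its velocities. With the kernel $\psi_R$ and the lag $\lambda R/W$, its asymmetry is at least $cR^2UW^2$. Place $\lfloor\theta/R^3\rfloor$ such cells, at mutual distances greater than $R$, in a cube of volume $C\theta$. For $\theta_0$ small this cube has side less than $1/2$ and $R<1/4$, so we may regard the field as a solution on $\T^3$. Additivity gives \eqref{lower}.

The large eddies have $L^q$ norm $O(\theta^{1/q}U)$, and their gradient has norm $O(\theta^{1/q}U/R)$. For the small eddies the corresponding bounds are $O(\theta^{1/q}W)$ and $O(\theta^{1/q}W/(\lambda R))$. The remaining estimates follow.
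\end{proof}

\begin{rem}
When $\gamma=2\sigma/(1-\sigma)$ in class (a), the lower bound \eqref{twoscale} shows that the power $\gamma$ in \eqref{rate} is also optimal for $d\ge3$. This includes the linear error $\tau/R^{2/3}$ under Kolmogorov scaling. On the excluded curve $p-3=2\sigma/(1-\sigma)$, the sum \eqref{sumA} has $O(\log(2/\kappa))$ comparable terms. There \eqref{rate} holds with $(\tau/R^\beta)^\gamma$ multiplied by $\log^2(2R^{1-\sigma}/\tau)$.
\end{rem}

\begin{rem}
For solutions of bounded energy, the Onsager-critical bound alone gives a power-law range. Suppose that $H(3,\frac13)$ holds, that $u\in L^\infty_tL^2_x$, and that $f\in L^2$. Bernstein's inequality gives $\|u_L\|_\infty\le CL^{-d/2}$. Interpolation then gives $H(p,\sigma)$ with $p\sigma=1-(p-3)d/2$, for $p$ slightly larger than $3$. Thus Theorem \ref{thm2} applies in class (b), with $\beta=1+d/2$.
\end{rem}

\end{document}
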